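\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\la}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\fe}{\mathcal F}
\newcommand{\gee}{\mathcal G}
\newcommand{\ginv}{\mathcal G_{\rm inv}(\gamma)}
\newcommand{\mee}{\mathcal M}
\newcommand{\minv}{\mathcal M_{\rm inv}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{{\bf The sharp rate condition in the variational principle for almost Gibbsian measures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
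\maketitle

\begin{abstract}
We determine how fast the conditional probabilities of an almost Gibbsian measure on $\Z^d$ must become insensitive to distant spins for the variational principle to be guaranteed. Let $p_n(\delta)$ be the probability that the spins outside the cube of radius $n$ can still change the logarithm of a conditional probability at the origin by more than $\delta$. Suppose that $\sum_n n^{-d-1}\log(1/p_n(\delta))=\infty$ for all $\delta>0$. We prove that the relative entropy density then exists for every translation invariant measure, that it is the free energy of a continuous function, and that the variational principle holds among the measures carried by the continuity points. The telescoping conditions of K\"ulske, Le Ny and Redig are not needed. The condition is optimal in every dimension: for each monotone rate with a convergent series we construct a specification with two almost Gibbsian phases that have this rate, and whose relative entropy per site stays away from zero and has no limit. We also find the optimal rate for the variational principle among all invariant measures, and show that a set of discontinuities of less than full Hausdorff dimension is never an obstruction to its first part.
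\end{abstract}

\section{Introduction}

Natural operations on Gibbs measures often destroy the continuity of the conditional probabilities \cite{EFS}. In many cases the discontinuities are confined to a null set, and the measure is then called almost Gibbsian \cite{FP,MRV}. The second part of Dobrushin's restoration program \cite{DS} asks how much of the thermodynamic formalism remains valid for such measures. The central question is the variational principle. Given a specification $\g$ and a translation invariant measure $\nu$ consistent with it, does the relative entropy density $h(\mu|\nu)$ exist, and does it vanish exactly when $\mu$ is consistent with $\g$?

After work of Fern\'andez, Le Ny and Redig on renormalized measures \cite{FLNR}, the general case was studied by K\"ulske, Le Ny and Redig \cite{KLR}. They proved that zero relative entropy density implies consistency when $\mu$ is carried by the continuity points of $\g$. This implication was extended by van Enter and Verbitskiy \cite{EV}. For the existence of $h(\mu|\nu)$ and the converse implication, \cite{KLR} needs three further hypotheses. A $\mu$-typical half-space glued to a reference configuration must be a continuity point (condition C1). The $\nu$-probability of the reference configuration must have an exponential rate. Finally, $\mu$ must give the same rate (condition C2). The last two hypotheses are themselves thermodynamic statements.

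Other approaches start from global information. Verbitskiy \cite{V} treats images of Gibbs measures, and Pfister \cite{P} treats asymptotically decoupled measures. Lammers and Tassy \cite{LT} develop the variational principle for specifications that are weakly dependent in the sense of Lewis, Pfister and Sullivan \cite{LPS}. This means that, uniformly over all configurations, the boundary condition changes probabilities in a volume $\la$ by a factor $e^{o(|\la|)}$.

In this paper we ask when the almost Gibbs property of $\nu$ is sufficient by itself. This property says that the probability that the origin is not screened within distance $n$ tends to zero. Write this probability as $e^{-t(n)}$. We prove that the rate $t$ guarantees the variational principle, among the measures carried by the continuity points, if and only if
\[
\sum_{n\geq1}\frac{t(n)}{n^{d+1}}=\infty .
\]
For instance, $t(n)=n^d/\log n$ is sufficient and $t(n)=n^d/(\log n)^{1+\eps}$ is not. Under this condition the existence of $h(\mu|\nu)$ and the first part of the variational principle hold for \emph{every} invariant $\mu$, and all three hypotheses of \cite{KLR} can be dropped. We also prove that the rate guarantees the complete variational principle among all invariant measures if and only if $\limsup t(n)/n^d>0$. The theorem of \cite{KLR} on quasilocal measures is the case where $t(n)$ is eventually infinite.

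The main step is that an estimate on $\nu$-typical configurations forces weak dependence, which concerns all configurations. Like \cite{KLR}, we telescope Sullivan's relative energies \cite{Su}. The new ingredient is the order of the telescoping. The lexicographic order creates an infinite interface, where $\g$ may be discontinuous. We instead change a typical configuration on small islands, on one scale after another, as in the construction of a Sierpi\'nski carpet. Each island is screened by its untouched surroundings, and the divergence of the series makes the islands fill almost all of the volume.

Section 2 contains the definitions. In Section 3 we prove the variational principle, and derive further criteria that involve only the set of discontinuities. In Sections 4 and 5 we construct the examples showing that the two rate conditions are optimal.

\section{Preliminaries}

\subsection{Configuration space}

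Let $E$ be a finite set with at least two elements, and let $\Om=E^{\Z^d}$, $d\geq1$. Distances in $\Z^d$ are taken in the maximum norm, and $\la_n=[-n,n]^d\cap\Z^d$. The spins in $\la$ generate the $\si$-field $\fe_\la$. We write $\si_\la\om$ for the configuration equal to $\si$ on $\la$ and to $\om$ elsewhere, and $+$ for a fixed constant configuration.

Translations act by $(\tau_x\si)(y)=\si(x+y)$, and $\minv$ is the set of translation invariant probability measures. For a function $f$ we put $S_\la f=\sum_{x\in\la}f\circ\tau_x$. The symbol $o(|\la|)$ refers to limits along van Hove sequences.

\subsection{Specifications and relative energies}

A specification is a proper and consistent family $\g=(\g_\la)$ of probability kernels indexed by the finite subsets of $\Z^d$, see \cite{G}. We write $\g_\la(\si|\om)$ for the probability of $\si_\la$ given $\om_{\la^c}$. The set $\gee(\g)$ consists of the measures with $\nu\g_\la=\nu$ for all $\la$, and $\ginv=\gee(\g)\cap\minv$. As in \cite{KLR}, \emph{all specifications are translation invariant and non-null}: each $\g_\la(\si|\om)$ is bounded away from zero. We fix $K$ such that $\g_0(\si|\om)\geq e^{-K}$.

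If $\si=\eta$ outside a finite set $\la$, their relative energy is
\[
\Delta(\si,\eta)=\log\frac{\g_\la(\si|\si)}{\g_\la(\eta|\si)} .
\]
By consistency it does not depend on $\la$. It is translation invariant and additive, that is, $\Delta(\si,\eta)+\Delta(\eta,\zeta)=\Delta(\si,\zeta)$. Changing one spin at a time gives $|\Delta(\si,\eta)|\leq K|\la|$. Since $|E|\leq e^K$,
\begin{equation}\label{spec}
\g_\la(\si|\om)=\Big(\sum_{\zeta_\la}e^{\Delta(\zeta_\la\om,\si_\la\om)}\Big)^{-1}\geq e^{-2K|\la|}.
\end{equation}
Conversely, let $\Delta$ be measurable, translation invariant, additive, and bounded on single-site changes. Then the equality in (\ref{spec}) defines a translation invariant non-null specification.

\subsection{Almost Gibbs measures}

Let $\Om_\g$ be the set of configurations at which all the functions $\om\mapsto\g_\la(\si|\om)$ are continuous, and put
\[
\mee_\g=\{\mu\in\minv:\ \mu(\Om_\g)=1\}.
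\]
A measure $\nu\in\gee(\g)$ is \emph{almost Gibbs} for $\g$ if $\nu(\Om_\g)=1$. To quantify this property, define
\begin{align*}
v_n(\si)&=\sup\big\{|\log\g_0(\zeta|\eta)-\log\g_0(\zeta|\eta')|:\ \zeta\in\Om,\ \eta=\eta'=\si\text{ on }\la_n\big\},\\
w_n^{V,x}(\si)&=\max_{\zeta}v_n\big(\tau_x(\zeta_V\si)\big),\qquad V\subset\Z^d,\ x\in\Z^d .
\end{align*}
These are local functions with values in $[0,K]$, and they decrease with $n$. The kernels $\g_\la$ and the single-site kernels are continuous expressions in one another, by (\ref{spec}) and consistency. Hence
\begin{equation}\label{cont}
\si\in\Om_\g\iff \lim_n w_n^{V,x}(\si)=0\ \text{ for all finite $V$ and all $x$}.
\end{equation}
For $\nu\in\ginv$ and finite $V$ we have
\begin{equation}\label{fe}
\nu(w_n^{V,x}>\delta)\leq e^{2K|V|}\,\nu(v_n>\delta).
\end{equation}
Indeed, the event on the left belongs to $\fe_{V^c}$. On this event some choice of the spins in $V$ gives $v_n\circ\tau_x>\delta$, and that choice has conditional probability at least $e^{-2K|V|}$. In particular, $\nu$ is almost Gibbs for $\g$ if and only if $\nu(v_n>\delta)\to0$ for every $\delta>0$.

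\begin{definition}
Let $t:\N\to[0,\infty)$ be nondecreasing. A pair $(\g,\nu)$ is \emph{almost Gibbs at rate $t$} if $\nu\in\ginv\cap\mee_\g$ and, for each $\delta>0$, we have $\nu(v_n>\delta)\leq e^{-t(n)}$ for all large $n$.
\end{definition}

For nondecreasing $t$, grouping the terms dyadically shows that
\begin{equation}\label{cond}
\sum_n t(n)\,n^{-d-1}=\infty\iff\sum_k t(2^k)\,2^{-kd}=\infty .
\end{equation}

\subsection{Relative entropy and variational principle}

For $\mu,\nu\in\minv$ let
\[
h_\la(\mu|\nu)=\sum_{\si_\la}\mu(\si_\la)\log\frac{\mu(\si_\la)}{\nu(\si_\la)},\qquad
h(\mu|\nu)=\lim_{n\to\infty}\frac{h_{\la_n}(\mu|\nu)}{|\la_n|},
\]
when the limit exists. The entropy per site of $\mu$ is denoted by $h(\mu)$.

\begin{definition}[\cite{KLR}]\label{vp}
Let $\nu\in\ginv$ and $\mee\subset\minv$. The \emph{variational principle holds for} $(\g,\nu,\mee)$ if, for all $\mu\in\mee$,
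\begin{description}
\item[(0)] $h(\mu|\nu)$ exists;
\item[(1)] $\mu\in\ginv$ implies $h(\mu|\nu)=0$ (first part);
\item[(2)] $h(\mu|\nu)=0$ implies $\mu\in\ginv$ (second part).
\end{description}
\end{definition}

We use one result from \cite[Section 3.1]{KLR}:
\begin{equation}\label{second}
\nu\in\ginv,\quad\mu\in\mee_\g,\quad h(\mu|\nu)=0\quad\Longrightarrow\quad\mu\in\ginv .
\end{equation}
For comparison we recall the hypotheses under which (0) and (1) are proved there. Let $\si^+$ equal $\si$ at the sites $x\leq0$ in the lexicographic order, and $+$ elsewhere. Condition C1 is $\mu\{\si:\si^+\in\Om_\g\}=1$. Condition C2 is $\log(\mu(+_\la)/\nu(+_\la))=o(|\la|)$. The third hypothesis is the existence of $e_\nu^+=-\lim|\la|^{-1}\log\nu(+_\la)$.

\section{Variational principle for almost Gibbs measures}

\subsection{Results}

We consider two conditions on a measure $\nu\in\ginv$, with the convention $\log(1/0)=\infty$.

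\medskip\noindent{\bf Condition R1.} For every $\delta>0$,
\[
\sum_{n\geq1}\frac1{n^{d+1}}\log\frac1{\nu(v_n>\delta)}=\infty .
\]

\begin{theorem}\label{main}
Let $\nu\in\ginv$ satisfy R1.
\begin{enumerate}
\item There is a continuous function $f$ on $\Om$ such that
\begin{equation}\label{rep}
\sup_{\si,\om}\big|\log\g_\la(\si|\om)+S_\la f(\si)\big|=o(|\la|).
\end{equation}
\item The limit $e_\nu^+$ exists. For every $\mu\in\minv$ the relative entropy density exists, and
\[
h(\mu|\nu)=\mu(f)-h(\mu).
\]
\item Every $\mu\in\ginv$ satisfies C2 and $h(\mu|\nu)=0$.
\item The variational principle holds for $(\g,\nu,\mee_\g)$.
\end{enumerate}
\end{theorem}

A slightly faster rate removes the restriction on $\mu$ from the second part as well.

\medskip\noindent{\bf Condition R2.} For every $\delta>0$,
\[
\limsup_{n\to\infty}\frac1{n^{d}}\log\frac1{\nu(v_n>\delta)}>0 .
\]

\begin{theorem}\label{full}
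Let $\nu\in\ginv$ satisfy R2. Then the variational principle holds for $(\g,\nu,\minv)$, and every element of $\ginv$ is almost Gibbs for $\g$.
\end{theorem}

Together with Theorems \ref{ex1} and \ref{ex2} below, these results classify the rates completely.

\begin{corollary}
Let $d\geq1$ and let $t:\N\to[0,\infty)$ be nondecreasing. Consider all pairs $(\g,\nu)$, over finite spin spaces, that are almost Gibbs at rate $t$.
\begin{enumerate}
\item The variational principle holds for $(\g,\nu,\mee_\g)$ for all these pairs if and only if $\sum_n t(n)\,n^{-d-1}=\infty$.
\item The variational principle holds for $(\g,\nu,\minv)$ for all these pairs if and only if $\limsup_n t(n)\,n^{-d}>0$.
\end{enumerate}
\end{corollary}

\begin{remark}
If $\g$ is quasilocal, then $\{v_n>\delta\}$ is empty for large $n$. So Theorem \ref{full} contains the variational principle of \cite[Section 4]{KLR}. In dimension one, an exponential tail for the screening length already gives R2. When R1 fails, the criterion of \cite{KLR} may still apply to a particular $\mu$, and the criteria of Section 3.3 may still apply to $\g$.
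\end{remark}

\subsection{Proofs}

For finite sets $P\subset Q$ and $\xi\in\Om$, put
\[
s_{P,Q}(\xi)=\sup\big\{|\Delta(\si_P\eta,\eta)-\Delta(\si_P\eta',\eta')|:\ \si\in\Om,\ \eta=\eta'=\xi\text{ on }Q\big\}.
\]
This local function measures the influence of the exterior of $Q$ on a change made in $P$. Making the change one spin at a time gives, for every $n$,
\begin{equation}\label{sw}
s_{P,Q}\leq2\sum_{x\in P}w_n^{P,x}+2K\,\big|\{x\in P:\ x+\la_n\not\subset Q\}\big| .
\end{equation}
We also put
\[
s(Q)=\max_\xi s_{Q,Q}(\xi)=\sup_{\si,\xi,\om,\om'}\big|\Delta(\si_Q\om,\xi_Q\om)-\Delta(\si_Q\om',\xi_Q\om')\big| .
\]

The first lemma reduces (\ref{rep}) to an estimate on $s$. The construction of a single continuous function from a sequence of approximations follows Cuneo \cite{C}.

\begin{lemma}\label{lrep}
Suppose that for every $\eps>0$ there is a cube $Q$ with $s(Q)\leq\eps|Q|$. Then (\ref{rep}) holds for some continuous $f$.
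\end{lemma}

\begin{proof}
For $i\geq1$ choose a cube $Q$ with $s(Q)\leq2^{-i}|Q|$, and put $g_i(\si)=|Q|^{-1}\Delta(\si_Q+,+)$. Tile $\Z^d$ periodically by translates of $Q$, and pass from $+_\la\om$ to $\si_\la\om$ one tile at a time. A tile $Q+x\subset\la$ contributes $|Q|g_i(\tau_x\si)$, with an error of at most $s(Q)$. The remaining sites contribute $o(|\la|)$. Averaging over the $|Q|$ translates of the tiling, we get
\begin{equation}\label{approx}
\sup_{\si,\om}\big|\Delta(\si_\la\om,+_\la\om)-S_\la g_i(\si)\big|\leq2^{-i}|\la|+o(|\la|).
\end{equation}

Thus, for a large enough cube $W_i$, the function $q_i=|W_i|^{-1}S_{W_i}(g_{i+1}-g_i)$ satisfies $\|q_i\|_\infty\leq2^{1-i}$. So $g=g_1+\sum_iq_i$ is continuous. For fixed $i$ we have $\|S_\la q_i-S_\la(g_{i+1}-g_i)\|_\infty=o(|\la|)$. Therefore $\|S_\la g-S_\la g_j\|_\infty\leq2^{2-j}|\la|+o(|\la|)$ for each $j$. With (\ref{approx}) this gives
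\[
\Delta(\si_\la\om,+_\la\om)=S_\la g(\si)+o(|\la|),
\]
uniformly in $\si$ and $\om$.

The pressure $p(g)=\lim|\la|^{-1}\log\sum_{\si_\la}e^{S_\la g(\si_\la+)}$ exists for every continuous $g$ \cite[Chapter 3]{R}. By (\ref{spec}), $\log\g_\la(+|\om)=-p(g)|\la|+o(|\la|)$ uniformly in $\om$. Hence $f=p(g)-g$ satisfies (\ref{rep}).
\end{proof}

A finite sequence of pairs $P_i\subset Q_i\subset\la$ is called \emph{admissible} if $Q_i\cap P_j=\emptyset$ whenever $j<i$. The sets $P_i$, which we call islands, are then disjoint. The next lemma bounds the worst-case quantity $s(\la)$ by averages.

\begin{lemma}\label{ltel}
For every admissible sequence in $\la$ and every probability measure $\lambda$ on $\Om$,
\[
s(\la)\leq2\sum_i\lambda(s_{P_i,Q_i})+4K\Big|\la\setminus\bigcup_iP_i\Big| .
\]
\end{lemma}

\begin{proof}
Fix $\xi$ and $\si$. Replace $\xi$ by $\si$ on $P_1$, then on $P_2$, and so on, and finally on the rest of $\la$. When the turn of $P_i$ comes, the configuration on $Q_i$ is still $\xi$. By additivity, for all $\om,\om'$,
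\[
\big|\Delta(\si_\la\om,\xi_\la\om)-\Delta(\si_\la\om',\xi_\la\om')\big|
\leq\sum_is_{P_i,Q_i}(\xi)+2K\Big|\la\setminus\bigcup_iP_i\Big| .
\]
Any two configurations in $\la$ can be compared through $\xi$, so $s(\la)$ is at most twice the right side. Now integrate over $\xi$.
\end{proof}

Let $Q^k=[0,2^k)^d\cap\Z^d$. A \emph{dyadic cube of level $k$} is a set $2^kz+Q^k$ with $z\in\Z^d$.

\begin{lemma}\label{lcarpet}
Let $I\subset\N$, and let $P^k\subsetneq Q^k$, $k\in I$, be dyadic cubes with $\sum_{k\in I}|P^k|/|Q^k|=\infty$. For every $\eps>0$ there are a cube $\la$ and an admissible sequence in $\la$, made of translates of the pairs $(P^k,Q^k)$, whose islands cover at least $(1-\eps)|\la|$ sites.
\end{lemma}

\begin{proof}
Take $\la=Q^N$ and perform steps $k=N,N-1,\dots,0$. Call a cube free if it meets no island placed earlier. At step $k\in I$, in each free dyadic cube $Q^k+x\subset\la$, place the island $P^k+x$. At the other steps do nothing. Listed in the order of placement, the pairs $(P^k+x,Q^k+x)$ form an admissible sequence. By induction, after step $k$ each dyadic cube of level $k$ meets at most one island.

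Just before step $k<N$, consider a dyadic cube of level $k+1$ in $\la$ that is not contained in an island. If it meets an island, this island is a smaller dyadic cube, and so lies in one of its $2^d$ children. Thus at least half of its children are free. It follows that the free cubes of level $k$ contain at least half of the uncovered sites; this is also true for $k=N$.

Step $k\in I$ therefore multiplies the number of uncovered sites by at most $1-|P^k|/(2|Q^k|)$. The product of these factors over $k\in I$, $k\leq N$, tends to zero as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\delta>0$ and let $t(n)=-\log\nu(v_n>\delta)$. This function is nondecreasing, and it tends to infinity by R1. Put $n_k=2^{k-2}$. For large $k$, let $P^k$ be the largest dyadic cube with lowest corner $(2^{k-1},\dots,2^{k-1})$ such that
\[
|P^k|\leq\min\big\{n_k^d,\ t(n_k)/(4K)\big\}.
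\]
Its volume is at least $2^{-d}$ times this minimum. By R1 and (\ref{cond}), $\sum_k|P^k|/|Q^k|=\infty$.

We have $P^k+\la_{n_k}\subset Q^k$. So (\ref{sw}) and (\ref{fe}) give, for all large $k$,
\[
\nu(s_{P^k,Q^k})\leq2|P^k|\big(\delta+Ke^{2K|P^k|-t(n_k)}\big)
\leq2|P^k|\big(\delta+Ke^{-t(n_k)/2}\big)\leq3\delta|P^k| .
\]
The same bound holds for all translates of these pairs. Lemmas \ref{lcarpet} and \ref{ltel}, with $\eps=\delta$ and $\lambda=\nu$, yield a cube $\la$ with $s(\la)\leq(6+4K)\delta|\la|$. Since $\delta$ is arbitrary, item 1 follows from Lemma \ref{lrep}.

Integrating $\g_\la(\si|\om)$ over $\om$, we obtain from (\ref{rep}) that every $\alpha\in\gee(\g)$ satisfies
\begin{equation}\label{wg}
\sup_\si\big|\log\alpha(\si_\la)+S_\la f(\si)\big|=o(|\la|).
\end{equation}
With $\alpha=\nu$ this gives $e^+_\nu=f(+)$ and
\[
h_\la(\mu|\nu)=\sum_{\si_\la}\mu(\si_\la)\log\mu(\si_\la)+|\la|\,\mu(f)+o(|\la|),
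\]
which proves item 2. If $\mu\in\ginv$, then (\ref{wg}) applies to both $\mu$ and $\nu$. Hence $\log(\mu(\si_\la)/\nu(\si_\la))=o(|\la|)$ uniformly in $\si$, which proves item 3. Item 4 follows from items 2 and 3 and (\ref{second}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
For nondecreasing $t$ we have $\sum_{m\geq n}t(m)m^{-d-1}\geq t(n)/(dn^d)$. So R2 implies R1. In view of Theorem \ref{main} and (\ref{second}), it remains to show that $h(\mu|\nu)=0$ implies $\mu(\Om_\g)=1$.

Fix a finite $V$, a site $x$ and $\delta>0$. The events $B_n=\{w_n^{V,x}>\delta\}$ decrease, and $B_n\in\fe_{\la_n+x}$. We claim that $\mu(\bigcap_nB_n)=0$. We may assume that no $B_n$ is empty, so that $\nu(B_n)>0$. Relative entropy decreases when we pass to the partition $\{B_n,B_n^c\}$. With translation invariance, this gives
\[
\mu(B_n)\log\frac1{\nu(B_n)}\leq h_{\la_n}(\mu|\nu)+\log2=o(n^d).
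\]
By (\ref{fe}) and R2, $\log(1/\nu(B_n))\geq cn^d$ along a subsequence, for some $c>0$. This proves the claim, and (\ref{cont}) gives $\mu(\Om_\g)=1$.
\end{proof}

\subsection{Generalization}

The measure $\lambda$ in Lemma \ref{ltel} need not be consistent with $\g$. This leads to two conditions on the specification alone.

\medskip\noindent{\bf Condition S1.} For every $\delta>0$ there are $\lambda\in\minv$ and cubes $P^k$, $k\in I$, as in Lemma \ref{lcarpet}, such that $\lambda(s_{P^k,Q^k})\leq\delta|P^k|$ for all $k\in I$.

\medskip\noindent{\bf Condition S2.} There are $\lambda\in\minv$ and an integer $m\geq1$ with the following property. For every $L\geq1$ and $\lambda$-almost every $\xi$, all configurations that agree with $\xi$ outside
\[
U_L=\{0,\dots,L-1\}^d+mL\,\Z^d
\]
belong to $\Om_\g$.

\medskip
Condition S2 asks that continuity survive a modification on a periodic array of cubes, whose density $m^{-d}$ may be as small as we like.

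\begin{theorem}\label{gen}
Condition S1 is necessary and sufficient for (\ref{rep}) to hold with some continuous $f$. Condition S2 is sufficient. Under either condition, all conclusions of Theorem \ref{main} hold for every $\nu\in\ginv$.
\end{theorem}

\begin{proof}
Sufficiency of S1 follows from Lemmas \ref{lrep}--\ref{lcarpet}. Conversely, (\ref{rep}) implies $s(\la)=o(|\la|)$. Since $s_{P,Q}\leq s(P)$, condition S1 then holds with $P^k=Q^{k-1}$ for large $k$.

Assume S2 and fix $\delta>0$ and $L$. For $\lambda$-almost every $\xi$, the continuous functions $v_n\circ\tau_x$ decrease to zero on the compact set $\{\zeta_{U_L}\xi:\zeta\in\Om\}$. By Dini's theorem and dominated convergence, $\lambda(w_n^{U_L,x})\to0$. This expectation is periodic in $x$, so we can fix $n$ such that it is at most $\delta$ for all $x$. Let $Q=\{0,\dots,L'-1\}^d$ and $P=Q\cap U_L$, where $L'$ is a multiple of $mL$. For $L'$ large enough, (\ref{sw}) gives
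\[
\lambda(s_{P,Q})\leq3\delta|P| .
\]
Moreover $|P|=m^{-d}|Q|$, and $Q\setminus P$ is a disjoint union of cubes of side $L$.

Start with $L_0=1$ and let $L_{j+1}$ be the value $L'$ attached to $L_j$. In a cube $\la$ of side $L_N$, place the pair attached to $L_{N-1}$. In each remaining cube of side $L_{N-1}$, place a translate of the pair attached to $L_{N-2}$, and continue. The sequence is admissible, and Lemma \ref{ltel} gives
\[
s(\la)\leq\big(6\delta+4K(1-m^{-d})^N\big)|\la| .
\]
So Lemma \ref{lrep} applies. Finally, items 2--4 of Theorem \ref{main} were deduced from (\ref{rep}) and (\ref{second}) alone.
\end{proof}

Give $\Om$ the usual ultrametric, normalized so that a cylinder over $\la_n$ has diameter $|E|^{-|\la_n|}$. Then $\Om$ has Hausdorff dimension one.

\begin{corollary}
All conclusions of Theorem \ref{main} hold for every $\nu\in\ginv$ in each of the following cases.
\begin{enumerate}
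\item For some $\eps>0$, every configuration that differs from $+$ on a set of upper density less than $\eps$ belongs to $\Om_\g$.
\item The set $\Om\setminus\Om_\g$ has Hausdorff dimension less than one.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case S2 holds with $\lambda=\delta_+$ and $m^{-d}<\eps$.

In the second case let $\lambda$ be the uniform product measure. Choose $a<1$ larger than the dimension, and $m$ with $m^{-d}<1-a$. Fix $L$. For all large $n$ we have $|\la_n\setminus U_L|\geq a|\la_n|$. Given $\eps>0$, cover $\Om\setminus\Om_\g$ by cylinders over such large cubes $\la_{n_i}$, with $\sum_i|E|^{-a|\la_{n_i}|}<\eps$. The configurations that can be moved into the $i$th cylinder by a change on $U_L$ have $\lambda$-measure $|E|^{-|\la_{n_i}\setminus U_L|}$. So the exceptional set in S2 has outer measure less than $\eps$.
\end{proof}

\section{Examples: failure of existence and of the first part}

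We show that R1 cannot be replaced by any slower rate, even if both measures have that rate and the screening is exact.

\begin{theorem}\label{ex1}
Let $d\geq1$ and let $t:\N\to[0,\infty)$ be nondecreasing with $\sum_nt(n)n^{-d-1}<\infty$. There are a specification $\g$ on $\{-1,+1\}^{\Z^d}$ and measures $\nu^+,\nu^-\in\ginv\cap\mee_\g$ such that $\nu^\pm(v_n>0)\leq e^{-t(n)}$ for all large $n$, and
\[
0<\liminf_{n\to\infty}\frac{h_{\la_n}(\nu^+|\nu^-)}{|\la_n|}<\limsup_{n\to\infty}\frac{h_{\la_n}(\nu^+|\nu^-)}{|\la_n|}.
\]
Moreover, $\nu^+$ satisfies C1 and the limit $e^+_{\nu^-}$ does not exist.
\end{theorem}

We smooth the configuration on larger and larger scales, rounding the result slightly each time. The energy is the total amount of rounding. A finite droplet of either sign is eventually rounded away, so it costs an energy proportional to its volume. The convergence of the series keeps the effect of a single spin bounded.

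\subsection{The specification}

For $k\geq1$ let $M_k=|\la_{2^k}|\geq2^{k+1}$, and let $A_ku(x)$ be the average of a function $u$ over $x+\la_{2^k}$. By (\ref{cond}) we can choose $k_0$ so that the numbers
\[
\theta_k=\frac{2^{-k/2}}{32}+\frac{2\,t(2^{k+5})}{M_k}\mathbf 1_{\{k\geq k_0\}}
\]
satisfy $\sum_{k\geq1}\theta_k\leq1/4$. Put
\begin{equation}\label{Nk}
N_k=\frac{\theta_kM_k}2\geq\frac{2^{k/2}}{32}+t(2^{k+5})\mathbf 1_{\{k\geq k_0\}} .
\end{equation}
Let $\psi_k$ be the continuous function equal to $0$ on $[0,\theta_k]$, equal to $1$ on $[1-\theta_k,1]$, and linear in between. To a configuration $\si$ we attach functions on $\Z^d$ by
\[
u_0=\frac{1-\si}2,\qquad m_k=A_ku_{k-1},\qquad u_k=\psi_k(m_k),\qquad e_k=|u_k-m_k| .
\]
The values of $m_k,u_k,e_k$ at $x$ depend only on the spins at distance less than $2^{k+1}$ from $x$. If these spins are all equal, then $e_k(x)=0$. The function $e_k$ is invariant under the global spin flip.

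\begin{lemma}\label{llip}
If $\si$ and $\si'$ differ at $N$ sites, then
\[
\|u_k-u_k'\|_1\leq2N\quad\text{for all }k,\qquad\sum_{k\geq1}\|e_k-e_k'\|_1\leq3N .
\]
\end{lemma}

\begin{proof}
Let $D_k=\|u_k-u_k'\|_1$. Then $D_0=N$ and $D_k\leq D_{k-1}/(1-2\theta_k)$. Since $\prod_k(1-2\theta_k)\geq1/2$, the first bound follows.

At a given site let $a=|m_k-m_k'|$ and $b=|u_k-u_k'|$, so that $b-a\leq2\theta_kb$. As $\psi_k$ is nondecreasing,
\[
|e_k-e_k'|\leq|a-b|\leq a-b+4\theta_kb .
\]
Hence $\|e_k-e_k'\|_1\leq D_{k-1}-D_k+8\theta_kN$. Sum over $k$.
\end{proof}

Let $\beta$ be a large constant and let $b_k\in\{\beta,40\beta\}$ be weights; both are fixed below. For configurations that differ at finitely many sites, put
\begin{equation}\label{defD}
\Delta(\si,\si')=\sum_{k\geq1}b_k\sum_x\big(e_k'(x)-e_k(x)\big).
\end{equation}
By Lemma \ref{llip} the series converges absolutely and $|\Delta(\si,\si')|\leq120\beta N$. So (\ref{spec}) defines a specification $\g$ that is translation invariant, non-null and symmetric under the spin flip. Let
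\[
G_k=\{\si:\ u_k=0\text{ on }\la_{2^{k+3}}\}\in\fe_{\la_{2^{k+4}}} .
\]

\begin{lemma}\label{lscreen}
Let $\si\in G_k$, let $|\la_n|\leq N_{k+1}$, and let $\si'=\si$ outside $\la_n$. Then $e_j'=e_j$ for all $j>k+1$. Consequently, on $G_k$ the probabilities $\g_{\la_n}(\zeta|\si)$ depend on $\si$ only through its restriction to $\la_{2^{k+4}}$.
\end{lemma}

\begin{proof}
Since $N_{k+1}\leq M_{k+1}$, we have $n\leq2^{k+1}$. If $x\in\la_{n+2^{k+2}}$, then $x+\la_{2^{k+1}}\subset\la_{2^{k+3}}$. So $m_{k+1}(x)=0$, and Lemma \ref{llip} gives $m_{k+1}'(x)\leq2|\la_n|/M_{k+1}\leq\theta_{k+1}$. Thus $u_{k+1}'(x)=u_{k+1}(x)=0$. At all other sites the levels up to $k+1$ do not depend on the spins in $\la_n$.

Hence $u_{k+1}'=u_{k+1}$ everywhere, and the higher levels agree. The remaining terms of (\ref{defD}) involve only spins in $\la_{n+2^{k+3}}\subset\la_{2^{k+4}}$.
\end{proof}

In particular, a configuration that lies in infinitely many $G_k$ belongs to $\Om_\g$.

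\subsection{The two phases}

For a finite set $X$, write $u_k[X]$ and $e_k[X]$ for the functions attached to the configuration whose set of minus spins is $X$. Put $H(X)=\sum_kb_k\|e_k[X]\|_1$. Lemma \ref{llip} gives $m_k\leq2|X|/M_k$, so
\begin{equation}\label{erase}
|X|\leq N_k\quad\Longrightarrow\quad u_k[X]=0 .
\end{equation}
Averaging preserves the sum of a function, so
\begin{equation}\label{mass}
\|e_k[X]\|_1\geq\|u_{k-1}[X]\|_1-\|u_k[X]\|_1 .
\end{equation}
Summing over $k$ and using (\ref{erase}), we find $H(X)\geq\beta|X|$.

We use multiscale clusters in the spirit of Fr\"ohlich and Spencer \cite{FS}. Let $\rho(N)=2^{13}N^2$. A finite set is \emph{linked} if it is a singleton, or the union of two disjoint linked sets $C,C'$ with $\dist(C,C')\leq\rho(\min\{|C|,|C'|\})$. Given a finite $X$, start from its singletons and, following some fixed rule, merge two parts that satisfy this inequality for as long as possible. The final parts are the \emph{clusters} of $X$. They are linked, and neighbouring sites of $X$ lie in the same cluster.

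\begin{lemma}\label{lclus}
\begin{enumerate}
\item If $Y$ is the union of distinct clusters $C_1,\dots,C_r$ of $X$, then $u_k[Y]=\sum_iu_k[C_i]$ for all $k$, and $H(Y)=\sum_iH(C_i)$.
\item There is $\kappa=\kappa(d)>0$ such that at most $e^{\kappa N}$ linked sets of size $N$ contain a given site.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $C$ be a smallest one among the $C_i$, and let $k$ be the least integer with $2^{k/2}\geq32|C|$. Then $u_k[C]=0$ by (\ref{Nk}) and (\ref{erase}), and
\[
\dist(C,Y\setminus C)>\rho(|C|)\geq2^{k+2}.
\]
Up to level $k$ no site is influenced by both $C$ and $Y\setminus C$. So for $j\leq k$ the functions $u_j,e_j$ of $Y$ are the sums of those of $C$ and $Y\setminus C$. In particular $u_k[Y]=u_k[Y\setminus C]$. At higher levels the functions of $Y$ therefore equal those of $Y\setminus C$, and those of $C$ vanish. Conclude by induction on $r$.

2. At each merger in the formation of a linked set of size $N$, draw a shortest edge between the two parts. This gives a spanning tree. An edge has length at most $\rho(a)$, where $a$ is the size of the smaller part.

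The product of these sizes is at most $2^{N-1}/N$. Indeed, if the last merger has sizes $a\leq a'$, induction bounds the product by $2^{N-2}/a'$, and $a'\geq N/2$. So the product of the edge lengths is at most $2^{15N}$.

The set is determined by a plane tree rooted at the given site, for which there are at most $4^N$ choices, and by the edge vectors $z_1,\dots,z_{N-1}\neq0$. The number of such sequences with $\prod_i|z_i|\leq2^{15N}$ is at most
\[
2^{15N(d+1)}\Big(\sum_{z\neq0}|z|^{-d-1}\Big)^{N-1}.\qedhere
\]
\end{proof}

Fix $\beta\geq2\kappa+2$ so large that $240\beta e^{\kappa-\beta}\leq1/4$. Let $\nu^+$ be a weak limit point of
\[
\pi_r=\frac1{|\la_r|}\sum_{x\in\la_r}\g_{\la_r+x}(\,\cdot\,|+),\qquad r\to\infty,
\]
and let $\nu^-$ be its image under the spin flip. Both measures are translation invariant.

\begin{lemma}\label{lphase}
For every choice of the weights, $\nu^\pm\in\ginv\cap\mee_\g$. Moreover $\nu^+(\si(0)=-1)\leq2e^{\kappa-\beta}$, and
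\begin{align}
\nu^+(G_k^c)&\leq2^{-k}e^{-t(2^{k+5})}\quad\text{for }k\geq k_1,\label{tail}\\
\nu^+(-_{\la_n})&\leq\exp\Big(-\tfrac12\inf\{H(C):\ C\supset\la_n\text{ finite}\}\Big),\label{drop}
\end{align}
where $k_1$ does not depend on the weights.
\end{lemma}

\begin{proof}
The three inequalities concern local events. So it suffices to prove them for $\g_W(\cdot|+)$ with $W$ finite. Under this measure the set $X\subset W$ of minus spins has weight proportional to $e^{-H(X)}$. If $C$ is a cluster of $X$, then $H(X)=H(C)+H(X\setminus C)$. The injection $X\mapsto X\setminus C$ shows that a given $C$ is a cluster with probability at most $e^{-H(C)}\leq e^{-\beta|C|}$.

Summing over the linked sets containing the origin gives the first inequality. On $G_k^c$, by Lemma \ref{lclus} and (\ref{erase}), some cluster with more than $N_k$ sites meets $\la_{2^{k+4}}$. This has probability at most
\[
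|\la_{2^{k+4}}|\sum_{N>N_k}e^{-2N}\leq|\la_{2^{k+4}}|\,e^{-N_k},
\]
and (\ref{tail}) follows from (\ref{Nk}). If $\la_n\subset X$, then one cluster contains $\la_n$. Now (\ref{drop}) follows from $e^{-H(C)}\leq e^{-H(C)/2}e^{-\beta|C|/2}$ and $\sum_{N\geq1}e^{(\kappa-\beta/2)N}\leq1$.

By (\ref{tail}) and Lemma \ref{lscreen}, $\nu^+(\Om_\g)=1$. Let $g$ be local and $\la$ finite. The fraction of $x\in\la_r$ with $\la\subset\la_r+x$ tends to one, so $\pi_r(\g_\la g-g)\to0$. The function $\g_\la g$ is bounded and continuous at $\nu^+$-almost every point. Hence $\nu^+(\g_\la g)=\nu^+(g)$. The statements for $\nu^-$ follow by symmetry.
\end{proof}

\subsection{Proof of Theorem \ref{ex1}}

For large $k$ and $2^{k+4}\leq n<2^{k+5}$, Lemma \ref{lscreen} shows that $v_n=0$ on $G_k$. So (\ref{tail}) and symmetry give $\nu^\pm(v_n>0)\leq e^{-t(n)}$. Turning minus spins into plus spins can only decrease $u_k$. Thus $\si\in G_k$ implies $\si^+\in G_k$, and $\nu^+$ satisfies C1.

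Put
\[
a_n=-\frac{\log\nu^-(+_{\la_n})}{|\la_n|}=-\frac{\log\nu^+(-_{\la_n})}{|\la_n|}.
\]
Changing one spin changes $\log\nu^-(\si_{\la_n})$ by at most $120\beta$. By Lemma \ref{lphase} and the choice of $\beta$,
\begin{equation}\label{han}
\Big|\frac{h_{\la_n}(\nu^+|\nu^-)}{|\la_n|}-a_n\Big|\leq\log2+120\beta\,\nu^+(\si(0)=-1)<1 .
\end{equation}
By (\ref{drop}), $a_n\geq\beta/2>1$ for all $n$. So the lower limit in the theorem is positive.

It remains to choose the weights. We define $0=J_0<J_1<\cdots$ and $n_1<n_2<\cdots$ recursively. Given $j=J_{i-1}$, take $n=n_i$ so large that
\[
|\la_{n-2^{j+1}}|\geq\tfrac12|\la_n|,\qquad40j\,|\la_{n+2^{j+1}}\setminus\la_{n-2^{j+1}}|\leq|\la_n| .
\]
Then take $J=J_i>\max\{j,k_1\}$ with $N_J\geq40|\la_n|$. For $j<k\leq J$, let $b_k=40\beta$ if $i$ is odd and $b_k=\beta$ if $i$ is even.

\emph{Odd $i$.} Let $C\supset\la_n$ be finite. If $|C|\geq40|\la_n|$, then $H(C)\geq40\beta|\la_n|$. Otherwise $u_J[C]=0$, while $u_j[C]=1$ on $\la_{n-2^{j+1}}$. Summing (\ref{mass}) over $j<k\leq J$ then gives $H(C)\geq20\beta|\la_n|$. By (\ref{drop}), $a_n\geq10\beta$.

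\emph{Even $i$.} Let $\om\in G_{J-1}$ and let $\zeta$ be arbitrary. We bound the sum (\ref{defD}) for $\Delta(\zeta_{\la_n}\om,-_{\la_n}\om)$ from above. At the levels $k\leq j$, the terms with $x\in\la_{n-2^{j+1}}$ are nonpositive, and those with $x\notin\la_{n+2^{j+1}}$ vanish. Since $e_k\leq1$, these levels contribute at most $\beta|\la_n|$. The levels $j<k\leq J$ contribute at most $3\beta|\la_n|$ by Lemma \ref{llip}. The higher levels contribute nothing by Lemma \ref{lscreen}. As $\nu^+(G_{J-1})\geq1/2$, formula (\ref{spec}) gives
\[
\nu^+(-_{\la_n})\geq\tfrac12\,2^{-|\la_n|}e^{-4\beta|\la_n|},
\]
so $a_n\leq5\beta$.

Thus $e^+_{\nu^-}$ does not exist, and (\ref{han}) completes the proof. \qed

\section{Examples II: failure of the second part}

We now show that the restriction to $\mee_\g$ in the second part cannot be removed at any rate slower than R2.

\begin{theorem}\label{ex2}
Let $d\geq1$ and let $t:\N\to[0,\infty)$ be nondecreasing with $t(n)=o(n^d)$. Over a spin space with four elements there are a pair $(\g,\nu)$ that is almost Gibbs at rate $t$ and a measure $\mu\in\minv$ such that $h(\mu|\nu)=0$ and $\mu\notin\gee(\g)$.
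\end{theorem}

The measures $\nu$ and $\mu$ will be two phases of an ordinary Gibbs specification. We alter this specification on configurations typical for $\mu$, in such a way that $\nu$ keeps the rate $t$. As in Definition \ref{vp}, the statement concerns the pair $(\g,\nu)$ and not the measure $\nu$ alone.

\subsection{A ferromagnet with rare droplets}

\begin{lemma}\label{lferro}
Let $0<\eps<1$ and $T(n)=o(n^d)$. There is a summable, translation invariant, ferromagnetic Ising pair interaction whose plus state $\alpha^+$ in zero field satisfies, for all large $n$,
\[
\alpha^+\big(\text{more than $\eps|\la_n|$ spins in $\la_n$ equal }-1\big)\leq e^{-T(n)} .
\]
\end{lemma}

\begin{proof}
We use a standard consequence of the random-cluster representation and its comparison inequalities \cite{ACCN}. For couplings $J(x-y)\geq0$, the set of minus spins under $\alpha^+$ is stochastically smaller than the union of the finite clusters of independent bond percolation with probabilities $\tanh J(x-y)$. So it suffices to construct summable bond probabilities, all less than one, for which this union satisfies the bound. We superpose independent percolations $Y_0,Y_1,\dots$

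Let $Y_0$ have summable probabilities and put the origin in an infinite cluster with probability greater than $1-\eps/4$. For $d\geq2$, nearest-neighbour bonds suffice. For $d=1$, the probabilities $1-\exp(-c|x-y|^{-3/2})$ give percolation when $c$ is large \cite{NS}. Adding nearest-neighbour bonds with probability close to one then gives the required density.

For $i\geq1$, let $Y_i$ open each bond of length at most $2L_i$ with probability $2^{-i}/|\la_{L_i}|$. The total is summable for any choice of the lengths $L_i$.

Mark the sites, independently of each other and of $Y_0$, with probability $q_i=1-\exp(-2^{-i-1})$. Call $x$ good if a $Y_0$-path inside $x+\la_{r_i}$ joins it to a marked site. Choose $r_i$ so that this has probability at least $1-\eps/2$. These events have a finite range of dependence. By Hoeffding's inequality on sublattices, the probability that more than $\eps|\la_n|$ sites of $\la_n$ are not good is exponentially small in $|\la_n|$. So there are $n_1<n_2<\cdots$ such that it is at most $e^{-T(n)}/2$ for $n\geq n_i$. None of these choices involves the $L_i$.

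Let $W_i=\la_{n_{i+1}+r_i}$. By the ergodic theorem we can choose $\la_{L_i}\supset W_i$ with the following property. Except with probability $\min_{n\leq n_{i+1}}e^{-T(n)}/2$, at least $|\la_{L_i}|/2$ sites of $\la_{L_i}\setminus W_i$ lie in infinite $Y_0$-clusters. Given such a $Y_0$, the sites of $W_i$ have a $Y_i$-bond to one of those sites independently, each with probability at least $q_i$. So the marks can be coupled in such a way that every marked site of $W_i$ lies in an infinite cluster. Then so does every good site of $\la_{n_{i+1}}$. This proves the bound for $n_i\leq n\leq n_{i+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{ex2}}

Apply Lemma \ref{lferro} with $\eps=4^{-d-1}$ and $T(n)=t(2n)+\sqrt n$, and let $\alpha^-$ be the minus state. With $A_k$ and $M_k$ as in Section 4, put
\[
F_k^\pm=\{\si:\ \pm A_k\si\geq1/2\text{ on }\la_{2^{k+1}}\}\in\fe_{\la_{2^{k+2}}} .
\]
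Since $\eps|\la_{2^{k+2}}|\leq M_k/4$, for large $k$ we have
\begin{equation}\label{F}
\alpha^\pm(F_k^\pm)\geq1-\exp\big(-t(2^{k+3})-2^{k/2}\big).
\end{equation}
Add a second layer $\eta$ of independent fair signs, independent of $\si$. Let $\nu$ and $\mu$ be the laws of $(\si,\eta)$ when $\si$ has law $\alpha^+$ and $\alpha^-$ respectively. Both are Gibbs measures for the same absolutely summable interaction, with specification $\g^0$ and relative energy $\Delta^0$. Hence $h(\mu|\nu)=0$ \cite[Chapter 15]{G}.

\medskip\noindent\emph{The specification.} Fix a large integer $\ell\geq3$ and put $z_\ell=\eta$. For $k>\ell$ let
\[
c_k=2^{-k/4}\max\{0,-A_k\si\},
\]
and let $z_k(x)$ be the point of $[-c_k(x),c_k(x)]$ closest to $A_kz_{k-1}(x)$. It depends only on the spins at distance less than $2^{k+1}$ from $x$.

For two configurations that differ at $N$ sites, put $D_k=\|z_k-z_k'\|_1$ and $R_k=\sum_x(z_k(x)-z_k'(x))$. At a given site let $a=A_k(z_{k-1}-z_{k-1}')$ and $b=z_k-z_k'$. Projection onto a fixed interval is nondecreasing and $1$-Lipschitz, and replacing $c_k$ by $c_k'$ moves the projection by at most $|c_k-c_k'|$. So
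\[
|a-b|\leq|a|-|b|+2|c_k-c_k'| .
\]
Summing over the sites gives $|R_k-R_{k-1}|\leq D_{k-1}-D_k+4N2^{-k/4}$. Therefore $R_k$ converges to a limit $\Delta^1$, and
\begin{equation}\label{D1}
|\Delta^1|\leq2D_k+4N\sum_{j>k}2^{-j/4}\qquad(k\geq\ell).
\end{equation}
The function $\Delta^1$ is measurable, additive and translation invariant. By (\ref{D1}) with $k=\ell$, it is bounded on single-site changes. Let $\g$ be the specification with relative energy $\Delta^0+\Delta^1$.

\medskip\noindent\emph{The rate of $\nu$.} Let $\si\in F_k^+$ with $k>\ell$, and change $(\si,\eta)$ at the origin. Since $2/M_k\leq1/2$, both $c_k$ and $c_k'$ vanish on $\la_{2^{k+1}}$. Hence $D_k=0$, and (\ref{D1}) gives $|\Delta^1|=O(2^{-k/4})$.

By (\ref{F}), $\nu$-almost every configuration lies in $F_k^+$ for all large $k$. So $\Delta^1$ vanishes $\nu$-almost surely on single-site changes. Finite modifications preserve $\nu$-null sets, so it vanishes almost surely on all finite changes. Thus $\nu\in\ginv$.

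Since $\g^0$ is quasilocal, the bound on $\Delta^1$ also shows that, for each $\delta>0$ and all large $k$, we have $v_{2^{k+2}}\leq\delta$ on $F_k^+$. Using (\ref{F}) for $2^{k+2}\leq n<2^{k+3}$, we see that $(\g,\nu)$ is almost Gibbs at rate $t$.

\medskip\noindent\emph{The measure $\mu$.} Fix $\si$. Then $A_kz_{k-1}(x)$ is an odd function of at most $2^dM_k$ of the signs $\eta(y)$, so its mean is zero. Flipping one sign changes it by at most $2/M_k$, because $D_k\leq D_{k-1}$ when $\si$ is unchanged. McDiarmid's bounded differences inequality \cite{M} gives
\[
\mu\big(|A_kz_{k-1}(x)|>2^{-k/4}/4\big)\leq2\exp\big(-2^{k/2-d-4}\big).
\]
Combine this with (\ref{F}) and take $\ell$ large. With $\mu$-probability at least $1/2$, for all $k>\ell$ we then have
\[
c_k\geq2^{-k/4}/2\quad\text{and}\quad|A_kz_{k-1}|\leq2^{-k/4}/4\quad\text{on }\la_{2^{k+1}} .
\]

On this event flip $\eta(0)$. Since $2/M_k\leq2^{-k/4}/4$, the projections act as the identity on $\la_{2^{k+1}}$ for both configurations. Outside this cube the flip has no effect at level $k$. So $R_k=R_{k-1}$ for all $k>\ell$, and $|\Delta^1|=|R_\ell|=2$. Hence the kernels $\g_0$ and $\g_0^0$ differ on a set of positive $\mu$-measure. As $\mu\in\gee(\g^0)$, it follows that $\mu\notin\gee(\g)$. \qed

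\end{document}
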